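\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\MBL}{\mathbb{MBL}}
\newcommand{\FBL}{\mathbb{FBL}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Zm}{\mathbf{Z}^-}
\newcommand{\two}{\mathbf{2}}
\newcommand{\lex}{\times_{\mathrm{lex}}}
\newcommand{\Dn}{\textup{(D$_{\bar n}$)}}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
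\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Functional monadic BL-algebras: the equivalent algebraic semantics of the one-variable fragment of basic predicate logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the equivalent algebraic semantics of the one-variable fragment of Hájek's basic predicate logic. Contrary to a published completeness theorem, it is a proper subvariety of the variety of monadic BL-algebras. We give an explicit equational basis for this subvariety, represent its finitely subdirectly irreducible members as functional algebras, and prove that it has no finite basis. In contrast, we obtain a finite basis for the one-variable logic of continuous t-norms. Both logics are coNP-complete. Finally, we determine all the axiomatic extensions of basic logic for which Hájek's S5-modal calculus is complete.
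\end{abstract}

\section{Introduction}

The one-variable fragment mBL$\forall$ of Hájek's basic predicate logic \cite{Haj98} can be read as a modal logic. Its models are sets of worlds with truth values in a BL-chain, and $\square$ and $\lozenge$ are computed as infima and suprema. Hájek proposed a calculus S5(BL) for this logic, and its completeness is stated in \cite[Theorem 2]{Haj10}. Castaño, Cimadamore, Díaz Varela and Rueda \cite{CCDR17} introduced the variety $\MBL$ of monadic BL-algebras. Their main theorem states that $\MBL$ is the equivalent algebraic semantics of S5(BL) and, by Hájek's theorem, of mBL$\forall$. They deduce that $\MBL$ is generated by its functional members, and they propose the study of the subvariety generated by the functional algebras over continuous t-norms.

In \cite{CCDR21} the same authors returned to the question of completeness. They reduced it to the functional representation of finitely subdirectly irreducible algebras, which they established for \L ukasiewicz and Gödel logics. Other completeness theorems for these two logics are in \cite{Rut59,CR15,CDS24a}, and the Gödel case is shown to be coNP-complete in \cite{CMRR17}. An algebraic approach for MTL and some of its extensions is proposed in \cite{WWHS}. Cintula, Metcalfe and Tokuda \cite{CMT24}, extending \cite{BH02}, axiomatized the one-variable logic of every variety with the superamalgamation property; in that theorem the truth values range over the whole variety, not over its chains. The full predicate logic of continuous t-norms is not recursively axiomatizable \cite{Mon05}, and it was axiomatized with an infinitary rule in \cite{CDS24b}.

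In this article we show that $\MBL$ is \emph{not} the algebraic semantics of mBL$\forall$, and we find the variety that is. The algebraization of the calculus S5(BL) by $\MBL$ and the structure theory in \cite{CCDR17} are unaffected. What fails is the completeness theorem quoted there, and with it the generation of $\MBL$ by functional algebras.

In Section 2 we study how the range of the quantifiers sits inside the totally ordered quotients of a monadic BL-algebra. In Section 3 we give identities that hold in all functional algebras and fail in $\MBL$. Section 4 contains the main result: these identities characterize the functional algebras among the finitely subdirectly irreducible ones. Hence they axiomatize mBL$\forall$, and we prove that no finite set of axioms does. In Section 5 we give a finite basis for the variety generated by the functional algebras over continuous t-norms, and we show that both logics are coNP-complete. In Section 6 we determine the varieties of BL-algebras for which Hájek's axioms suffice.

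We assume familiarity with basic logic and with the structure of BL-chains and hoops \cite{Haj98,AM03,BF00,CDM00}.

\section{Monadic BL-algebras: blocks and points}

We first fix our notation and then prove three lemmas on finitely subdirectly irreducible algebras.

\begin{dfn}[\cite{CCDR17}]
A \emph{monadic BL-algebra} is a BL-algebra with unary operations $\forall,\exists$ satisfying
\begin{gather*}
\forall x\to x\approx 1,\qquad \forall(x\to\forall y)\approx\exists x\to\forall y,\qquad \forall(\forall x\to y)\approx\forall x\to\forall y,\\
\forall(\exists x\vee y)\approx\exists x\vee\forall y,\qquad \exists(x*x)\approx\exists x*\exists x.
\end{gather*}
It is \emph{functional over} a BL-chain $\bL$ if it is isomorphic to a BL-subalgebra of a power $\bL^X$, $X\neq\emptyset$, in which $\forall f$ and $\exists f$ are the constant maps with values $\inf_x f(x)$ and $\sup_x f(x)$.
\end{dfn}

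We use the following facts from \cite[Sections 2 and 3]{CCDR17}. If $\bA\in\MBL$, then $C=\forall A=\exists A$ is a BL-subalgebra and
\begin{equation}\label{eq:adj}
\forall a=\max\{c\in C:c\le a\},\qquad \exists a=\min\{c\in C:c\ge a\}.
\end{equation}
Conversely, let $\bC$ be a totally ordered subalgebra of a BL-algebra $\bA$. Then \eqref{eq:adj} defines a monadic structure provided that these maxima and minima exist, that $\exists(a^2)=(\exists a)^2$, and that $c\vee a=1$ with $c\in C$ implies $c=1$ or $a=1$. Every monadic BL-algebra is a subdirect product of nontrivial ones in which $C$ is a chain. These are the finitely subdirectly irreducible (FSI) algebras \cite{CCDR21}.

By an \emph{o-group} we mean a totally ordered abelian group $G$. Its divisible hull is $\Q G$, and its \emph{atom} is its least positive element, if there is one. In a lexicographic product $G\lex H$ the first factor dominates. For $0<u\in G$ or $u=\infty$, let $\bW(G,u)$ be the hoop on $\{g\in G:0\le g\le u\}$ with the reversed order and
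\[ g*g'=\min\{g+g',u\},\qquad g\to g'=\max\{g'-g,0\}. \]
Put $\two=\bW(\Z,1)$ and $\Zm=\bW(\Z,\infty)$.

Every totally ordered hoop, and so every BL-chain, is an ordinal sum of hoops $\bW(G,u)$ \cite{AM03,BF00,CDM00}. The summands with their unit removed are the \emph{proper blocks}, and $\{1\}$ is the last block. We write $x\sim y$ if $x$ and $y$ are in the same block, and $x\ll y$ if $x$ is in a lower block than $y$. If $x\ll y$, then $x*y=y\to x=x$. The element of $G$ corresponding to $x$ is its \emph{depth} $\delta(x)$. The \emph{group} of a block is the group generated by its depths, and the block is \emph{bounded} if its \emph{bound} $u$ is not $\infty$. An element is idempotent if and only if it is least in its block. We call $c<1$ a \emph{top} if it is greatest in its block, that is, if $\delta(c)$ is the atom.

A proper block $B$ of a subalgebra is the trace of a block $B'$ of the whole chain, and the group $G$ of $B$ is an ordered subgroup of that of $B'$. If $B$ is bounded, then $B'$ has the same bound. If only $B'$ is bounded, its bound exceeds all of $G$.

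We will use the terms
\begin{align*}
\rho(x,y)&=(y\to x)\to x, & \tau(x,y)&=\rho(x,y)\to(x\vee y),\\
\eta(x,y)&=(x\to x*y)\to y, & r_n(x)&=x^n\to x^{n+1}.
\end{align*}
In a chain they behave as follows.
\begin{itemize}
\item If $x\ll y$, then $\rho(x,y)=1$ and $\tau(x,y)=y$. Otherwise $\rho(x,y)=x\vee y$ and $\tau(x,y)=1$.
\item For $y<1$, we have $\eta(x,y)=1$ if and only if either $y\ll x$, or $x\sim y$ and $\delta(x)+\delta(y)\le u$.
\item For $x<1$, the depth of $r_n(x)$ is $\delta(x)$ if $(n+1)\delta(x)\le u$, it is $0$ if $n\delta(x)\ge u$, and it is $u-n\delta(x)$ otherwise.
\end{itemize}

For the rest of this section $\bA$ is an FSI monadic BL-algebra and $C=\exists A$. A \emph{point} is a BL-homomorphism $h$ from $\bA$ onto a chain $\bA_h$ that is injective on $C$. We identify points with the same kernel, and we regard $\bC$ as a subalgebra of each $\bA_h$. A set of points is \emph{separating} if it separates the elements of $A$. The set of all points is separating \cite[end of Section 2]{CCDR17}.

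Let $B$ be a proper block of $\bC$ with group $G$. We write $B_h$ for the block of $\bA_h$ containing $B$, and $H_h$ and $u_h$ for its group and bound. In an o-group extending $G$, an element $\xi$ is \emph{small} if $0<n\xi<g$ for all $n\geq1$ and all positive $g\in G$. It is \emph{large} if $\xi>g$ for all $g\in G$.

\begin{lem}\label{lem:blocks}
Let $B$ and $G$ be as above and let $h$ be a point.
\begin{enumerate}[$(1)$]
\item If $d\in B$, $\xi\in H_h$ and $0<\xi<\delta(d)$, there is $g\in G$ with $\delta(d)\le 2g$ and $g\le\max\{\xi,\delta(d)-\xi\}$.
\item A top of $\bC$ is a top of $\bA_h$. A positive element of $H_h$ below all positive elements of $G$ is small.
\item If $B$ has no top, then no block of $\bA_h$ lies above $B_h$ and below all the elements of $C$ that are above $B$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Choose $a$ with $h(a)\in B_h$ of depth $\xi$, and put $b=a\wedge(a\to d)$ and $c=\exists b$. Then $c^2=\exists(b^2)\le d$ and $c\ge h(b)$, and $h(b)\in B_h$ has depth $\max\{\xi,\delta(d)-\xi\}$. Hence $c\in B$, and we take $g=\delta(c)$.

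$(2)$ In $(1)$ we have $0<g<\delta(d)$, so an atom of $G$ is an atom of $H_h$. Thus, under the hypothesis of the second claim, $G$ has no atom. Then for every positive $g\in G$ and $n\ge1$ there is a positive $g'\in G$ with $ng'\le g$, and the claim follows.

$(3)$ Suppose that $h(a)$ lies in such a block. Take $c\in B$ and put $b=\tau(c,a)$. Then $c\ll k(b)$ for every point $k$, so $\forall b$ is an upper bound of $B$. Also $\forall b\le h(b)=h(a)$. Hence $\forall b$ is a top of $B$.
\end{proof}

\begin{lem}\label{lem:near}
Let $a\in A$ and $c\in\{\forall a,\exists a\}$. There is a point $h$ such that $c$ is the only element of $C$ in the closed interval with endpoints $c$ and $h(a)$. For such an $h$, if $h(a)\sim c$ and $h(a)\neq c$, then $|\delta(h(a))-\delta(c)|$ is small.
\end{lem}

\begin{proof}
Let $c=\forall a$; the other case is dual. We may assume that $I=\{d\in C:d>c\}$ is nonempty. For each $d\in I$ we have $d\not\le a$, so there is a point $h_d$ with $h_d(a)<d$. Take an ultrafilter on $I$ containing every nonempty initial segment. The induced map from $\bA$ to the ultraproduct of the chains $\bA_{h_d}$ is injective on $C$ and sends $a$ strictly below every $d\in I$. Corestricted to its image, it is the required point.

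If a positive $g\in G$ satisfied $g\le|\delta(h(a))-\delta(c)|$, then one of $\delta(c)\pm g$ would be the depth of another element of $C$ in the interval. So the last claim follows from Lemma \ref{lem:blocks}(2).
\end{proof}

\begin{lem}\label{lem:pure}
For $B$, $G$ and $h$ as above, $H_h\cap\Q G=G$.
\end{lem}

\begin{proof}
Suppose first that $\xi\in H_h$ and $n\xi=\delta(d)$ with $d\in B$ and $n\ge2$. Choose $a$ with $h(a)\in B_h$ of depth $\xi$, and put $b=a\wedge(a^{n-1}\to d)$ and $c=\exists b$. Then $b^n\le d$ and $c\ge h(b)=h(a)$. Since $c^{2^n}=\exists(b^{2^n})\le d$, we have $c\in B$.

Assume that $\delta(c)<\xi$. Then $c^2<c$. Let $k$ be the point given by Lemma \ref{lem:near} for $b$ and $c$. We have $c^2<k(b)\le c$, so $\delta(k(b))=\delta(c)+\varepsilon$ with $\varepsilon$ zero or small. From $k(b)^n\le d$ we get $n\varepsilon\ge\delta(d)-n\delta(c)$, and the right side is a positive element of $G$. This is a contradiction, so $\xi=\delta(c)\in G$.

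This proves the lemma when $B$ is unbounded. Let $B$ have bound $u$, and suppose that some $\xi\in H_h$ has finite order $n\ge2$ modulo $G$. The residues of $0,\xi,\dots,(n-1)\xi$ modulo $u$ cut $[0,u]$ into $n$ intervals. The length $\zeta$ of the shortest one satisfies $\zeta\notin G$, $n\zeta\in G$ and $0<n\zeta\le u$. This contradicts the first part.
\end{proof}

\section{Identities of functional algebras}

In this section we describe two obstacles to functional representation and express each of them by identities. As usual, $s\le t$ stands for $s\to t\approx1$, and $x\leftrightarrow y$ for $(x\to y)\wedge(y\to x)$. The first identity is
\begin{equation}\tag{E}
\forall\tau(x,\forall z)\wedge\rho(\forall x,\forall z)\ \le\ (y\to\forall x)\vee\eta(y,\forall z).
\end{equation}

Next, let $\bar n=(n_1,\dots,n_m)$ be a nonempty tuple of nonzero integers with $\sum_i1/n_i=0$, and let $N=\prod_i|n_i|$. In the variables $x,x_i,y_i$ define the terms
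\begin{gather*}
c=\forall x,\qquad d_i=\forall y_i,\qquad s=\prod_{n_i<0}d_i^{N/|n_i|},\qquad t=\prod_{n_i>0}d_i^{N/n_i},\\
\psi_i=(d_i\to c)\wedge(r_{|n_i|}(x_i)\leftrightarrow d_i)\wedge(x_i\to d_i*c),
\end{gather*}
where products refer to $*$. We associate with $\bar n$ the identity
\begin{equation}\tag{D$_{\bar n}$}
\forall\rho(c,x)\wedge\eta(s*t,c)\wedge((s\to t)\to c)\wedge(c^{N-1}\to(s\to t))\wedge\bigwedge_{i=1}^m\exists\psi_i\ \le\ c.
\end{equation}

\begin{dfn}
$\FBL$ is the subvariety of $\MBL$ defined by (E) and all the identities \Dn.
\end{dfn}

The next two lemmas explain these identities. In both, $\bA$ is an FSI monadic BL-algebra and $Y$ is any separating set of points.

\begin{lem}\label{lem:E}
$\bA$ satisfies {\rm(E)} if and only if the following holds. Whenever $a\in A$, $c\in C\setminus\{1\}$, $\forall a\ll c$, and no $h\in Y$ has $h(a)\ll c$, then for every $h\in Y$ the block of $c$ in $\bA_h$ is unbounded and no $x\in A_h$ satisfies $\forall a<x\ll c$.
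\end{lem}

\begin{proof}
Give $x,y,\forall z$ the values $a,b,c$. The right side of (E) is at least $\forall a\vee c$. So the inequality holds if $c=1$, if some $h(a)\ll c$, or if $\forall a\ll c$ fails. In the remaining case the left side is $1$. The inequality then holds for all $b$ exactly when $\eta(x,c)=1$ for all $h\in Y$ and all $x>\forall a$ in $\bA_h$. By the description of $\eta$, this is the stated condition.
\end{proof}

We call $c\in C$ \emph{sharp} if there is $a\in A$ with $c=\forall a$ and $c\ll h(a)$ for every point $h$. A sharp element is a top of $\bC$, because its whole block is below $a$. By Lemma \ref{lem:blocks}(2) it is a top of every $\bA_h$.

Let $c$ be sharp, with block $B$ in $\bC$. An \emph{$\bar n$-obstruction at $c$} consists of elements $d_i\in B$, points $h_i\in Y$ with $B_{h_i}$ bounded, and elements $\xi_i\in H_{h_i}$ such that
\begin{equation}\label{eq:obs}
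u_{h_i}=|n_i|\,\xi_i+\delta(d_i)\quad(1\le i\le m),\qquad 0<\sum_{i=1}^m\frac{\delta(d_i)}{n_i}<\delta(c).
\end{equation}

\begin{lem}\label{lem:D}
If \Dn\ fails in $\bA$, there is an $\bar n$-obstruction. Conversely, if there is an $\bar n$-obstruction at an element whose block in $\bC$ is unbounded, then \Dn\ fails.
\end{lem}

\begin{proof}
Suppose that \Dn\ fails under an assignment that gives $x$ and $x_i$ the values $a$ and $a_i$. All the conjuncts belong to the chain $C$, so all of them exceed $c$.

Put $d=\forall\rho(c,a)>c$. If $h(a)\sim c$ for some point $h$, then $d\le h(a)$, so $d\sim c$. Every point $k$ then satisfies either $c\ll k(a)$ or $k(a)=k(\rho(c,a))\ge d$. Hence $d\le\forall a=c$, which is false. Thus $c$ is sharp.

Since $c$ is a top, in every $\bA_h$ we have:
\[ \text{if } y\le c \text{ and } x\to y>c, \text{ then } x\le y. \]
Indeed, $x>y$ implies $(x\to y)\sim y$. Choose $h_i\in Y$ with $h_i(\psi_i)>c$ and put $b_i=h_i(a_i)$. Repeated use of the displayed implication gives
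\[ d_i\le c,\quad r_{|n_i|}(b_i)=d_i,\quad b_i\le d_i*c,\quad \eta(s*t,c)=1,\quad c^{N-1}\le s\to t\le c. \]
As $s*t\le d_i\le c$, the element $s*t$ lies in the block of $c$ and is not least in it. Hence $d_i\sim c$, $b_i<d_i$, and depths add in the products $s$ and $t$. By the description of $r_n$, the relations $b_i<r_{|n_i|}(b_i)=d_i<1$ force $B_{h_i}$ to be bounded, with $u_{h_i}=|n_i|\delta(b_i)+\delta(d_i)$. Finally,
\[ \delta(c)\le\delta(t)-\delta(s)=N\sum_i\delta(d_i)/n_i\le(N-1)\delta(c). \]
So we have an obstruction.

For the converse, give $x$ a value witnessing that $c$ is sharp, and give $y_i$ the value $d_i$. Since $0<\xi_i<u_{h_i}$, we can give $x_i$ a value whose image under $h_i$ lies in $B_{h_i}$ and has depth $\xi_i$. Since $B$ is unbounded, $\xi_i$ is large. Thus $h_i(\psi_i)=1$, and so $\exists\psi_i=1$. The element $\delta(t)-\delta(s)$ of $G$ lies strictly between $0$ and $N\delta(c)$, and $\delta(c)$ is the atom, so $c^{N-1}\le s\to t\le c$. Hence all the conjuncts are $1$, whereas $c<1$.
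\end{proof}

\begin{thm}\label{thm:sound}
Every functional monadic BL-algebra belongs to $\FBL$.
\end{thm}

\begin{proof}
Let $\bA\le\bL^X$ be functional and nontrivial. It is FSI, and the evaluations at elements of $X$ form a separating set $Y$ of points with $\bA_h\le\bL$.

Let $a$ and $c$ satisfy the hypotheses in Lemma \ref{lem:E}. Every $x\ll c$ in $\bL$ is a lower bound of the values of $a$, so $x\le\forall a$. A least element of the block of $c$ in $\bL$ would also be a lower bound, contrary to $\forall a\ll c$. This proves (E).

Suppose that there is an obstruction at $c$. As $c$ is the infimum of elements of higher blocks, it is a top of $\bL$. All the $u_{h_i}$ equal the bound $u$ of its block in $\bL$. The group of that block therefore contains
\[ -\sum_i\operatorname{sgn}(n_i)\,\xi_i=-\sum_i\frac{u-\delta(d_i)}{n_i}=\sum_i\frac{\delta(d_i)}{n_i}, \]
which lies strictly between $0$ and the atom. This contradiction proves \Dn.
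\end{proof}

Our examples come from the following construction. Write $\Zm=\{c^k:k\ge0\}$. Let $\bT_1,\dots,\bT_r$ be totally ordered hoops containing $\Zm$ in which every element outside $\Zm$ is either \emph{low}, that is, below all the $c^k$, or an idempotent above $c$. Assume that $\bT_r$ has no low elements. Let $\bT\le\prod_i\bT_i$ contain the diagonal copy of $\Zm$. Then $\bA=\two\oplus\bT$ is a subalgebra of $\prod_i(\two\oplus\bT_i)$, and we claim that $\bC=\two\oplus\Zm$ makes it an FSI monadic BL-algebra.

For $x\in T_i$ put $v(x)=\sup\{k:x\le c^k\}$. Then $v(x^2)=2v(x)$, and $v$ is finite on $T_r$. For $a\in T$ we thus have $\exists a=c^{\min_i v(a_i)}$ and $\exists(a^2)=(\exists a)^2$. Moreover, $\forall a=0$ if $a$ has a low coordinate, and otherwise $\forall a$ is the greatest power of $c$ below $a$. The condition on joins holds coordinatewise. This proves the claim. The $r$ coordinate maps form a separating set of points.

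\begin{example}\label{ex:E}
Let $\bH$ be a nontrivial totally ordered hoop, for instance $\two$. Take
\[ \bT_1=\bW(\Z\lex\Z,\infty),\qquad \bT_2=\bH\oplus\Zm,\qquad \bT_3=\Zm, \]
where $c$ has depth $(0,1)$ in $\bT_1$. Let $\bA_{\bH}=\two\oplus(\bT_1\times\bT_2\times\bT_3)$, and let $a=(x,1,1)$ with $x$ low. Then $\forall a=0\ll c$, and no coordinate of $a$ is $\ll c$. However, every $y\in H\setminus\{1\}$ satisfies $0<y\ll c$ in the second coordinate. By Lemma \ref{lem:E}, $\bA_{\bH}$ fails (E).
\end{example}

\begin{cor}\label{cor:incomplete}
The functional algebras do not generate $\MBL$, and the calculus {\rm S5(BL)} is not complete for {\rm mBL}$\forall$.
\end{cor}

\begin{example}\label{ex:D}
Let $p$ be a prime. Take
\begin{align*}
\bT_1&=\bW(\Z\lex\Z,(p,0)),& \bT_2&=\bW(\Z\lex\Z,(p,1)),\\
\bT_3&=\bW(\Z,p)\oplus\Zm,& \bT_4&=\Zm\oplus\two,
\end{align*}
where $c$ has depth $(0,1)$ in $\bT_1$ and $\bT_2$. For $i\le3$, the quotient of $\bT_i$ by the filter generated by $c$ is $\bW(\Z,p)$. Let $T$ consist of the tuples whose first three coordinates have the same image in $\bW(\Z,p)$, and put $\bA_p=\two\oplus\bT$.

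If an element of $T$ has a low coordinate, then its third coordinate is $\ll c$. So the hypotheses in Lemma \ref{lem:E} are never met, and $\bA_p$ satisfies (E).

The element $c$ is sharp: take $a=(1,1,1,f)$, where $f$ is the idempotent strictly between $c$ and $1$. The equations
\[ (p,0)=p\,(1,-1)+(0,p),\qquad (p,1)=p\,(1,-1)+(0,p+1) \]
give a $(-p,p)$-obstruction with $d_1=c^p$ and $d_2=c^{p+1}$. Hence $\bA_p\notin\FBL$.

On the other hand, $\bA_p$ satisfies \Dn\ whenever all $|n_i|<p$. The only tops of $\bC$ are $0$ and $c$. There is no obstruction at $0$, since all the $d_i$ would be equal and the sum in \eqref{eq:obs} would vanish. An obstruction at $c$ can only use the first two coordinates, so each $n_i$ divides $p$. Then each $n_i$ is $\pm1$, and the sum in \eqref{eq:obs} is an integer multiple of $\delta(c)$, which is impossible.
\end{example}

\section{Functional representation and Hájek's monadic fuzzy logic}

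We now prove the converse of Theorem \ref{thm:sound} for FSI algebras. As in \cite{BH02,CCDR21}, the chain of truth values is obtained by amalgamation. Here the amalgam has to preserve certain tops, and it then has to be enlarged to produce the infima and suprema that are not attained. We start with a variant of the amalgamation property of o-groups \cite{Pie72}.

\begin{lem}\label{lem:amalg}
Let $H_i$, $i\in I$, be o-groups with a common ordered subgroup $K$, and let $P=\sum_i(H_i\cap\Q K)\subseteq\Q K$. The $H_i$ embed over $K$ into an o-group $D$, generated by their images, with $D\cap\Q K=P$. If $e\in K$ is the atom of $P$ and of every $H_i$, then $D$ can be chosen with atom $e$.
\end{lem}

\begin{proof}
Let $V$ be the pushout of the vector spaces $\Q H_i$ over $\Q K$, and put $D=\sum_iH_i\subseteq V$. A finite sum $\sum_ix_i$ with $x_i\in\Q H_i$ lies in $\Q K$ only if every $x_i$ does. This gives $D\cap\Q K=P$. It also shows that a sum of nonnegative $x_i$ vanishes only if all of them vanish. So these sums form the positive cone of a partial order on the vector space $V$, which extends to a total one.

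For the last claim, note that $\Q e$ is convex in each $\Q H_i$. Order $V/\Q e$ as above, starting from the spaces $\Q H_i/\Q e$. Then order $V$ lexicographically, with $\Q e$ as a convex subspace. This extends the order of each $H_i$, and $D\cap\Q e=P\cap\Q e=\Z e$.
\end{proof}

Fix an FSI algebra $\bA\in\FBL$. Let $B$ be a proper block of $\bC$ with group $G$, and let $h$ range over all points. We define $K$ and $u$ according to three cases.
\begin{enumerate}[(I)]
\item $B$ is bounded. Put $K=G$ and let $u$ be the bound of $B$.
\item Every $B_h$ is unbounded. Put $K=G$ and $u=\infty$.
\item $B$ is unbounded and some $B_h$ is bounded. Put $K=\Z u\lex G$ for a new element $u$. If $B_h$ is bounded, embed $K$ in $H_h$ by $u\mapsto u_h$. Otherwise replace $H_h$ by $\Z u\lex H_h$.
\end{enumerate}
Let $D$ be the amalgam of the $H_h$ over $K$ given by Lemma \ref{lem:amalg}. In all cases the hoops $B_h\cup\{1\}$ embed into $\bW(D,u)$, and these embeddings agree on $B$.

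\begin{lem}\label{lem:atom}
If $c\in B$ is sharp, then $D$ can be chosen with atom $e=\delta(c)$.
\end{lem}

\begin{proof}
We know that $e$ is the atom of every $H_h$. Put $P_h=H_h\cap\Q K$. We must show that $e$ is the atom of $\sum_hP_h$. In cases (I) and (II), $P_h=G$ by Lemma \ref{lem:pure}. In case (III) the same lemma gives $P_h=K$ when $B_h$ is unbounded, so we may disregard those $h$.

Let $B_h$ be bounded, and let $\phi\colon\Q K\to\Q$ give the coefficient of $u$. The kernel of $\phi$ on $P_h$ is $G$. The group $\phi(P_h)$ contains $1$, so it is generated by the fractions $1/n$ that it contains. If $\xi\in P_h$ and $\phi(\xi)=1/n$, then $u-n\xi\in G$, and we can make this element positive by subtracting an element of $G$ from $\xi$. Also, every element of $G$ is a difference of two elements $u-\delta(d)$ with $d\in B$. Hence $P_h$ is generated by its elements of the form $(u-\delta(d))/n$, with $d\in B$ and $n\ge1$.

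Suppose that $z\in\sum_hP_h$ and $0<z<e$. Allowing repetitions and negative $n_i$, we can write $z=-\sum_i(u-\delta(d_i))/n_i$, where each summand lies in some $P_{h_i}$. From $\phi(z)=0$ we get $\sum_i1/n_i=0$ and $z=\sum_i\delta(d_i)/n_i$. This is an $\bar n$-obstruction, contrary to Lemma \ref{lem:D}.
\end{proof}

We make this choice whenever $B$ has a sharp element, and we form an ordinal sum $\bM$. Its \emph{old} blocks are $\{1\}$ and, for each $B$, the proper block of $\bW(D,u)$; they are ordered as in $\bC$. Its \emph{new} blocks are disjoint copies of all those blocks of the chains $\bA_h$ that do not meet $C$. Each new block is placed in the cut of $\bC$ that it determines. Within a cut we order the new blocks first by a fixed total order on the points, and then as in $\bA_h$. A maximal interval of new blocks is called a \emph{run}.

Every $\bA_h$ embeds into $\bM$ over $\bC$, so we regard the points as maps into $\bM$.

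\begin{dfn}\label{def:approach}
Let $b\in M$ and $c\in C$. We say that $b$ \emph{approaches $c$ from above} if $b=c$ or one of the following holds:
\begin{enumerate}[(U1)]
\item $b\sim c$ and $\delta(c)-\delta(b)$ is small;
\item $c$ is a top of $\bM$, $c\ll b$, the block of $b$ is new, and no old block lies between those of $c$ and $b$;
\item $c$ is a top of $\bM$, $b$ lies in the next block, which is old and unbounded, and $\delta(b)$ is large.
\end{enumerate}
We say that $b$ \emph{approaches $c$ from below} if $b=c$ or one of the following holds:
\begin{enumerate}[(L1)]
\item $b\sim c$ and $\delta(b)-\delta(c)$ is small;
\item $c$ is idempotent, $b\ll c$, the block of $b$ is new, and no old block lies between those of $b$ and $c$;
\item $c$ is idempotent, $b$ lies in the immediately preceding block, which is old, and $\delta(b)$ is small.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:approach}
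Let $a\in A$. For some point $h$, $h(a)$ approaches $\forall a$ from above, and {\rm(U2)} and {\rm(U3)} are needed only if $\forall a$ is sharp. For some point $h$, $h(a)$ approaches $\exists a$ from below.
\end{lem}

\begin{proof}
Put $c=\forall a$. We may assume that $k(a)>c$ for every point $k$. Let $h$ be given by Lemma \ref{lem:near}. If $h(a)\sim c$, then (U1) holds. Otherwise $c\ll h(a)$, so $c$ is a top of $\bC$, and hence of every $\bA_k$. It follows that $c\ll k(a)$ for every $k$. Thus $c$ is sharp, and it is a top of $\bM$.

If some $k(a)$ satisfies (U2) we are done, so assume that none does. Then $h(a)$ lies in an old block, say $h(a)\sim d$ with $d\in C$. By the choice of $h$ we have $h(a)<d<1$, and the block of $d$ immediately follows that of $c$ in $\bC$. No point has $k(a)\ll d$, since $k(a)$ would then satisfy (U2). By Lemma \ref{lem:E}, the block of $d$ falls under case (II), and no new block lies between those of $c$ and $d$. As $h(a)$ is below the whole block of $d$ in $\bC$, its depth is large. So (U3) holds.

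Now put $c=\exists a$ and let $h$ be given by Lemma \ref{lem:near}. If $h(a)\sim c$, then $h(a)=c$ or (L1) holds. Otherwise $h(a)\ll c$, so $h(a)<c^2\le c$ and $c$ is idempotent. If the block of $h(a)$ is new, then (L2) holds. If it is old, let $B$ be its trace on $C$. Then $B$ immediately precedes the block of $c$ in $\bC$, and $h(a)$ is above all of $B$. By Lemma \ref{lem:blocks}(2), $B$ has no top and $\delta(h(a))$ is small. By Lemma \ref{lem:blocks}(3), no new block lies between $B$ and $c$. So (L3) holds.
\end{proof}

\begin{lem}\label{lem:stretch}
There are a BL-chain $\bL$ containing $\bC$ and embeddings $\sigma_n\colon\bM\to\bL$, $n\in\Z$, fixing $C$, with the following property. If $b$ approaches $c$ from above, then $c=\inf_n\sigma_n(b)$; if $b$ approaches $c$ from below, then $c=\sup_n\sigma_n(b)$.
\end{lem}

\begin{proof}
Consider an old summand $\bW(D,u)$. Let $J$ be the convex subspace of $\Q D$ consisting of $0$, the small elements and their negatives. Since $J\cap\Q K=0$, we can write $\Q D=R\oplus J$ with $\Q K\subseteq R$. Let $x=x'+x''$ be the corresponding decomposition. Let $\pi\colon\Q D\to Q$ be the quotient by the convex hull of $\Q K$. Form the o-group
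\[ \Bigl(\bigoplus_{n\in\Z}Q\Bigr)\lex R\lex\Bigl(\bigoplus_{n\in\Z}J\Bigr), \]
where both direct sums are ordered lexicographically, lower indices dominating. Let $\sigma_n(x)$ have $\pi(x)$ in place $n$ of the first sum, $x'$ in the middle, $x''$ in place $n$ of the second sum, and zeros elsewhere. The $\sigma_n$ are embeddings of o-groups, and they agree on $\Q K$. Put $D^\sharp=\sum_n\sigma_n(D)$. We have:
\begin{enumerate}[(a)]
\item if $\varepsilon$ is small, every positive element of $D^\sharp$ exceeds some $\sigma_n(\varepsilon)$;
\item if $u=\infty$ and $x$ is large, then $\pi(x)>0$, so every element of $D^\sharp$ is below some $\sigma_n(x)$;
\item if $e\in G$ is the atom of $D$, then $J=0$ and $x'=x$, so $e$ is the atom of $D^\sharp$.
\end{enumerate}

Let $\bL$ be obtained from $\bM$ by replacing each old summand $\bW(D,u)$ with $\bW(D^\sharp,u)$, and each run with consecutive copies of it indexed by $\Z$. On old blocks let $\sigma_n\colon\bM\to\bL$ act on depths as above, and let it map each run onto its $n$-th copy.

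In cases (U1) and (L1) the conclusion follows from (a). In cases (U2) and (U3), $c$ is a top of $\bL$ by (c). The $\sigma_n(b)$ are then coinitial in $\{x:c\ll x\}$, by the repetition of the run and by (b), respectively. In cases (L2) and (L3), $c$ is least in its block. The $\sigma_n(b)$ are then cofinal in $\{x:x\ll c\}$, by the repetition of the run and by (a), respectively.
\end{proof}

We can now prove the main result of this article.

\begin{thm}\label{thm:main}
A nontrivial monadic BL-algebra is functional if and only if it is FSI and belongs to $\FBL$. Consequently, the functional algebras generate $\FBL$, both as a variety and as a quasivariety.
\end{thm}

\begin{proof}
One implication is Theorem \ref{thm:sound}. For the other, let $X$ be the set of pairs $(h,n)$, where $h$ is a point and $n\in\Z$. The map $a\mapsto(\sigma_n(h(a)))_{(h,n)\in X}$ is a BL-embedding of $\bA$ into $\bL^X$ that sends the elements of $C$ to constant maps. All coordinates of the image of $a$ lie between $\forall a$ and $\exists a$. By Lemmas \ref{lem:approach} and \ref{lem:stretch}, these two elements are their infimum and supremum. The last claim follows by subdirect representation.
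\end{proof}

We identify modal formulas with terms, writing $\square,\lozenge$ for $\forall,\exists$. A Kripke model over a BL-chain is \emph{safe} if all the infima and suprema needed to evaluate formulas exist. Safe models amount to valuations in functional algebras. We write $\Gamma\models\varphi$ if $\varphi$ has value $1$ throughout every safe model in which all members of $\Gamma$ do. This is the consequence relation of mBL$\forall$.

The calculus S5(BL), whose rules are modus ponens and necessitation, is algebraized by $\MBL$ through the Lindenbaum--Tarski construction \cite[end of Section 4]{CCDR17}. Let S5$^+$(BL) be its extension by the schemata $\alpha\to\beta$, where $\alpha\le\beta$ is (E) or one of the \Dn.

\begin{thm}\label{thm:logic}
The calculus {\rm S5$^+$(BL)} is sound and strongly complete for {\rm mBL}$\forall$, and $\FBL$ is the equivalent algebraic semantics of {\rm mBL}$\forall$ in the sense of {\rm\cite{BP89}}.
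\end{thm}

\begin{proof}
As an axiomatic extension of S5(BL), the calculus is algebraized by $\FBL$. Soundness is Theorem \ref{thm:sound}. If $\varphi$ is not derivable from $\Gamma$, then some valuation in a member of $\FBL$ sends $\Gamma$ to $1$ and $\varphi$ below $1$. Passing to a subdirect factor, we may take that member FSI, and then it is functional.
\end{proof}

The use of infinitely many schemata cannot be avoided.

\begin{thm}\label{thm:nfb}
The class $\FBL$ is not finitely axiomatizable. Hence the consequence relation of {\rm mBL}$\forall$ has no Hilbert calculus with finitely many axiom schemata and finitary rules.
\end{thm}

\begin{proof}
Otherwise, by compactness, $\FBL$ would be defined within $\MBL$ by (E) and finitely many of the \Dn. For a large prime $p$, the algebra $\bA_p$ of Example \ref{ex:D} satisfies these identities and is not in $\FBL$. The second claim follows because a finite calculus would give a finite quasi-equational basis for $\FBL$ \cite{BP89}.
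\end{proof}

\section{Continuous t-norms and complexity}

To refute a given formula we need only finitely many points and finitely many blocks of $\bM$. In this section we encode this information by integers. Finite descriptions of infinite countermodels were used for Gödel logic in \cite{CMRR17}. We need a standard fact on o-groups.

\begin{lem}\label{lem:Z}
Let $S$ be a finite subset of an o-group. There is a homomorphism $\langle S\rangle\to\Z$ that preserves the signs of the elements of $S$. If $S$ contains the atom $e$, we may require $e\mapsto1$.
\end{lem}

\begin{proof}
The group $\langle S\rangle$ is free. A finite system of strict homogeneous linear inequalities that is solvable in an o-group is solvable in $\Q$, by Fourier--Motzkin elimination, and hence in $\Z$. For the last claim, write $\langle S\rangle=D_1\lex\Z e$, apply the first claim to the projection of $S$ on $D_1$, and multiply the resulting map on $D_1$ by a large integer.
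\end{proof}

Let $\Lambda=\Z\lex\Z\lex\Z$ and $\Lambda_0=\Z\lex\Z\lex\{0\}$. We call $(k_1,k_2,k_3)$ \emph{standard} if $k_1=k_3=0$, \emph{small} if $k_1=k_2=0<k_3$, and \emph{large} if $k_1>0$.

\begin{dfn}
Let $\Sigma$ be a finite set of formulas closed under subformulas. A \emph{pattern} for $\Sigma$ consists of the following data.
\begin{enumerate}[(1)]
\item A BL-chain that is a finite ordinal sum of hoops $\bW(\Lambda,u)$ and $\bW(\Lambda_0,u)$, each $u$ being standard or $\infty$. Its blocks are labelled old or new, and the first and last are old.
\item A finite nonempty set of maps $v$ from $\Sigma$ to this chain that respect the propositional connectives and constants.
\end{enumerate}
For each $\square\psi\in\Sigma$ we require that $c=v(\square\psi)$ is independent of $v$, that $c$ is $1$ or has standard depth in an old block, that $c\le v(\psi)$ for all $v$, and that some $v(\psi)$ approaches $c$ from above as in Definition \ref{def:approach}. For $\lozenge\psi\in\Sigma$ we require the same with $c\ge v(\psi)$ and approach from below.
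\end{dfn}

\begin{lem}\label{lem:pattern}
Let $\Gamma$ be finite and let $\Sigma$ be the set of subformulas of $\Gamma\cup\{\varphi\}$. The following are equivalent:
\begin{enumerate}[$(1)$]
\item $\Gamma\not\models\varphi$;
\item in some pattern for $\Sigma$, every $v$ sends $\Gamma$ to $1$ and some $v$ has $v(\varphi)<1$;
\item some model of $\Gamma$ over a complete BL-chain is not a model of $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$. Take a refuting valuation in an FSI algebra $\bA\in\FBL$, and build $\bM$ as in Section 4. Choose a point at which $\varphi$ is not $1$ and, for each $\square\psi$ or $\lozenge\psi$ in $\Sigma$, a point given by Lemma \ref{lem:approach}. This yields at most $|\Sigma|+1$ maps $\Sigma\to M$. Delete all blocks that contain none of their values, except the first and the last.

Consider a remaining summand $\bW(D,u)$. Let $S_0$ consist of $0$, the depths of the values in it, and $u$ if $u\ne\infty$. Put $S=\{x+y-z:x,y,z\in S_0\}$. A group homomorphism that preserves signs on $S$ preserves the order of the values and all equations $x*y=z$ and $x\to y=z$ between them.

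If the block is old, we use the notation of Lemma \ref{lem:stretch} and the map
\[ x\mapsto(\alpha(\pi(x)),\beta(x'),\gamma(x''))\in\Lambda, \]
where $\alpha,\beta,\gamma$ are given by Lemma \ref{lem:Z} for the three images of $S$. On $S$ this map preserves signs and sends elements of $K$ to standard elements. It also preserves smallness and, when $u=\infty$, largeness. If the block contains the top $c$ of a chosen instance of (U2) or (U3), then $J=0$. In that case we take $\beta(\delta(c))=1$ and use $\Lambda_0$ as the target, so that $c$ remains a top. If the block is new, we use $x\mapsto(0,\beta(x),0)\in\Lambda$, with $\beta$ preserving signs on $S$. The result is the required pattern.

$(2)\Rightarrow(3)$. For positive integers $t$ put $\lambda_t(k_1,k_2,k_3)=k_1t+k_2+k_3/t$. Choose $t_0$ such that, for $t\ge t_0$, $\lambda_t$ preserves signs on the set $S$ of every block. Identify standard elements with integers. Form a chain $\bL$ by replacing each $\bW(\Lambda,u)$ with $\bW(\R,u)$, each $\bW(\Lambda_0,u)$ with $\bW(\Z,u)$, and then each run with copies of it indexed by $\Z$. For a value $x<1$ and $n\in\Z$, let $\sigma_n(x)$ be the element of depth $\lambda_{t_0+|n|}(\delta(x))$ in the corresponding block, taken in the $n$-th copy if the block is new. Put $\sigma_n(1)=1$.

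The maps $\sigma_n\circ v$ respect the propositional connectives, and they all agree on each $\square\psi$ and $\lozenge\psi$. As $t\to\infty$, $\lambda_t$ tends to $0$ on small elements and to $\infty$ on large ones. A top of standard depth has depth $(0,1,0)$ in a $\Lambda_0$-block, so it remains a top. Thus (a)--(c) in the proof of Lemma \ref{lem:stretch} hold. As there, the common value of $\square\psi$ is $\inf_{v,n}\sigma_n(v(\psi))$, and dually for $\lozenge\psi$.

Each block of $\bL$ is conditionally complete, so no Dedekind gap of $\bL$ splits a block. Insert a one-element block in every gap. This gives a complete BL-chain $\overline{\bL}$, and existing infima and suprema are preserved. Take the pairs $(v,n)$ as worlds. Give a variable $p\in\Sigma$ the value $\sigma_n(v(p))$ at $(v,n)$, and give other variables the value $0$. The model is safe by completeness. By induction, every $\psi\in\Sigma$ has value $\sigma_n(v(\psi))$ at $(v,n)$.

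$(3)\Rightarrow(1)$ is immediate.
\end{proof}

We can now describe the variety whose study is proposed at the end of \cite{CCDR17}. The identity (T) below appears there. The identity (RC) was studied in the first-order setting in \cite{HM08,CDS24b}.

\begin{thm}\label{thm:tnorm}
The variety generated by the functional algebras over continuous t-norms is defined within $\MBL$ by {\rm(E)} together with either one of
\[ \mathrm{(T)}\ \ \forall(x*\forall y)\approx\forall x*\forall y,\qquad\qquad \mathrm{(RC)}\ \ \forall(x*x)\approx\forall x*\forall x. \]
The corresponding extension of {\rm S5(BL)} is complete for consequence from finite sets of premises over continuous t-norms. The identity {\rm(E)} cannot be omitted.
\end{thm}

\begin{proof}
Over a continuous t-norm, (T) and (RC) hold by continuity, and (E) holds by Theorem \ref{thm:sound}. The algebra $\bA_{\two}$ of Example \ref{ex:E} satisfies (T) and (RC), by the description of $\forall$ given before that example, and it fails (E).

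Let $\bA$ be FSI and satisfy (E) and one of the two identities. Let $c=\forall a$ be sharp, with $c\ll h(a)$ for all $h$. Then $a*c=c$ and $c\le a^2$, so either identity gives $c=c^2$. Being an idempotent top, $c$ is alone in its block. Hence the sum in \eqref{eq:obs} always vanishes, there are no obstructions, and $\bA\in\FBL$.

Suppose that a valuation in $\bA$ sends a finite set $\Gamma$ to $1$ and $\varphi$ below $1$. Apply the two constructions in the proof of Lemma \ref{lem:pattern}. By Lemma \ref{lem:approach}, the pattern has the following property:
\begin{itemize}
\item[$(*)$] every $\Lambda_0$-block is an old singleton $\{c\}$, and some value approaches $c$ by (U2) or (U3).
\end{itemize}
These elements $c$ are the only tops of $\bL$, and each is the infimum of strictly greater elements. So $\bL$ is densely ordered. It has countably many blocks, and thus a countable dense subset. Its completion $\overline{\bL}$ is therefore order-isomorphic to $[0,1]$. A BL-algebra on $[0,1]$ is given by a continuous t-norm, because $y\mapsto x*y$ is monotone and maps $[0,1]$ onto $[0,x]$. So we have a countermodel over a continuous t-norm.
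\end{proof}

\begin{thm}\label{thm:conp}
Validity and consequence from finite sets of premises are coNP-complete, both in {\rm mBL}$\forall$ and in the one-variable logic of continuous t-norms.
\end{thm}

\begin{proof}
Non-consequence is equivalent to the existence of a refuting pattern, which for t-norms must also satisfy $(*)$. The patterns constructed above have at most $|\Sigma|+1$ maps and at most $|\Sigma|(|\Sigma|+1)+2$ blocks. Guess the list of blocks with their labels, their groups and whether they are bounded. Guess also the block of each value and the instances of Definition \ref{def:approach} to be used. The remaining conditions form a Boolean combination, of polynomial size, of linear inequalities in the integer coordinates of the depths and bounds. Solvability of such conditions is in NP \cite{Pap81}. Hardness holds already for formulas without modalities \cite{BHMV}.
\end{proof}

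\section{Subvarieties for which Hájek's calculus is complete}

Let $\V$ be a nontrivial variety of BL-algebras, and let $\mathrm{M}(\V)$ be the variety of monadic BL-algebras with reduct in $\V$. It algebraizes the calculus S5$(\V)$ obtained by adding the axioms of $\V$ to S5(BL). In this section we determine when S5$(\V)$ is complete for safe models over the chains of $\V$.

An algebra is \emph{locally embeddable} in another if each of its finite partial subalgebras embeds in it. If a summand of a chain in $\V$ is replaced by a chain locally embeddable in it (as a BL-algebra, for the first summand), the result is still in $\V$. By Lemma \ref{lem:Z}, every $\bW(G,\infty)$ is locally embeddable in $\Zm$. In turn, $\Zm$ is locally embeddable in every infinite $\bW(G,u)$, since for each $n$ there is $g>0$ with $ng\le u$.

For an o-group with strong unit $u$, let $\st$ be the order-preserving homomorphism to $\R$ with $\st(u)=1$. The next lemma is a form of Gispert's description of universal classes of MV-chains \cite{Gis02}. We include a proof.

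\begin{lem}\label{lem:gispert}
Let $G\le D$ be o-groups with a common strong unit $u$. Suppose that $\bW(G,u)$ is infinite, that $D\cap\Q u\subseteq G$, and that $\st(D)=\st(G)$ if $\st(G)$ is cyclic. Then $\bW(D,u)$ is locally embeddable in $\bW(G,u)$.
\end{lem}

\begin{proof}
A finitely generated subgroup of $D$ containing $u$ has a basis $u_0,x_1,\dots,x_r$ in which $u$ is a positive multiple of $u_0$. Then $u_0\in G$. Rescale $\st$ so that $\st(u_0)=1$. Given finitely many integer linear forms with $\ell_j(u_0,\bar x)>0$, it suffices to find $\bar y\in G^r$ with all $\ell_j(u_0,\bar y)>0$. By Lemma \ref{lem:Z} there is $\bar z\in\Q^r$ with all $\ell_j(1,\bar z)>0$. If $\st(G)$ is dense, take $\bar y$ with $\st(\bar y)$ close to $\bar z$.

Otherwise $\st(G)$ is cyclic. Choose $\bar y\in G^r$ with $\st(\bar y)=\st(\bar x)\in\Q^r$, and let $\bar w\in\Z^r$ be a positive multiple of $\bar z-\st(\bar x)$. If $\ell_j(1,\st(\bar x))=0$, then $\ell_j(0,\bar w)\ge1$ and $\ell_j(u_0,\bar y)\in\ker\st$. As $\bW(G,u)$ is infinite, $G\cap\ker\st\ne0$. So it contains a positive $\varepsilon$ exceeding $|\ell_j(u_0,\bar y)|$ for all these $j$. The tuple $\bar y+\varepsilon\bar w$ makes these forms positive, and the other forms have positive standard part on it.
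\end{proof}

\begin{thm}\label{thm:ext}
The following are equivalent:
\begin{enumerate}[$(1)$]
\item {\rm S5}$(\V)$ proves every formula valid in all safe models over chains of $\V$;
\item {\rm S5}$(\V)$ is strongly complete for these models;
\item every FSI member of $\mathrm{M}(\V)$ is functional over a chain of $\V$;
\item one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item every nontrivial chain of $\V$ has the form $\bB\oplus\bH$, where $\bB$ is an MV-chain and $\bH$ is a cancellative, possibly trivial, hoop;
\item $\two\oplus\Zm\notin\V$ and, for all nontrivial MV-chains $\bB$ and totally ordered hoops $\bH_1,\bH_2$, if $\bB\oplus\bH_1$ and $\bB\oplus\bH_2$ belong to $\V$, then so does $\bB\oplus\bH_1\oplus\bH_2$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
$(3)\Rightarrow(2)$ is proved as in Theorem \ref{thm:logic}, and $(2)\Rightarrow(1)$ is trivial.

$(4)\Rightarrow(3)$. Let $\bA\in\mathrm{M}(\V)$ be FSI. Under (ii), all blocks of chains in $\V$, other than the first, are finite. So case (III) of Section 4 does not occur under either (i) or (ii), and this was the only place where the \Dn\ were used.

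We check (E) by Lemma \ref{lem:E}. Under (ii), its hypotheses are never met, because the least element of the block of $c$ in $\bC$ would be below $a$. Under (i), they imply that $c$ lies in the second block, which is unbounded in every $\bA_h$, and that $\forall a$ is the top of the first block. So the conclusion holds by Lemma \ref{lem:blocks}(2). Hence $\bA$ is functional over the chain $\bL$ of Lemma \ref{lem:stretch}.

For a finite block of $\bC$, Lemma \ref{lem:blocks}(2) gives $H_h=G$ for all $h$, so the block is unchanged in $\bL$. We claim that the first summand $\bL_0=\bW(D^\sharp,u)$ of $\bL$ is locally embeddable in the first summand $\bC_0=\bW(G,u)$ of $\bC$. We may assume that $\bC_0$ is infinite, and we check the hypotheses of Lemma \ref{lem:gispert}.

If $\sum_n\sigma_n(x_n)\in\Q G$ with $x_n\in D$, then all $x_n''$ vanish. So the sum lies in $D\cap\Q G$, which is $G$ by Lemmas \ref{lem:pure} and \ref{lem:amalg}. Next, $\st(D^\sharp)=\sum_h\st(H_h)$. Suppose that $\st(G)=\Z q$ with $q>0$, and choose $d\in C_0$ with $\st(\delta(d))=q$. If $\st(H_h)\ne\Z q$, there is $\xi\in H_h$ with $0<\st(\xi)<q$. Lemma \ref{lem:blocks}(1) then gives $g\in G$ with $q/2\le\st(g)<q$, which is impossible. This proves the claim.

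Assume (ii). Each later summand $\bW$ of $\bL$ is a copy of a later summand of some $\bA_h$, so $\bC_0\oplus\bW\in\V$. By (ii) and the claim, every subalgebra of $\bL$ formed by $\bL_0$ and finitely many later summands is in $\V$. Hence $\bL\in\V$.

Assume (i). If $\bC$ has two proper blocks, there are no new blocks and $\bL$ is the sum of $\bL_0$ and a cancellative hoop, so $\bL\in\V$. If $\bC=\bC_0$ and there are no new blocks, then $\bL=\bL_0\in\V$. In the remaining case $\bC_0\oplus\Zm\in\V$ and $\bL=\bL_0\oplus\bigoplus_{j\in I}\bW(D_j,\infty)$, where $I$ has no endpoints. Replace the last sum by $\bW(\bigoplus_jD_j,\infty)$, with lower indices dominating. The new chain is in $\V$. Each map $\sigma_n\circ h$ meets at most one of the replaced blocks, so it is still a homomorphism. The union of those blocks is coinitial and cofinal in the block that replaces them, so the infima and suprema of Lemma \ref{lem:stretch} are preserved.

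$(1)\Rightarrow(4)$. We first show that every finite partial subalgebra $F$ of an FSI algebra $\bA\in\mathrm{M}(\V)$ embeds into a functional algebra over a chain of $\V$. Take variables $p_a$, $a\in F$. Let $\gamma$ be the conjunction of the equivalences describing the operations of $F$, and let $\varphi=\bigvee_{a\ne b}\square(p_a\leftrightarrow p_b)$. Under $p_a\mapsto a$, $\gamma$ has value $1$ and $\varphi$ does not. By (1), none of the formulas $(\square\gamma)^n\to\varphi$ is valid over the chains of $\V$. The deduction and strong completeness theorems for the predicate logic of $\V$ \cite[Sections 5.1 and 5.2]{Haj98} give a safe model of $\gamma$, over a chain of $\V$, in which $\varphi$ fails. This model provides the embedding.

\medskip
\noindent\emph{Claim. Let $\bB$ be a nontrivial MV-chain, and let $\bH_1,\bH_2$ be nontrivial totally ordered hoops, not both cancellative. If $\bB\oplus\bH_1,\bB\oplus\bH_2\in\V$, then $\bB\oplus\bH_1\oplus\bH_2\in\V$.}

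\smallskip
We may assume that $\bB=\bW(G,u)$ has a top $c$. Otherwise we replace it by its extension $\bW(G\lex\Z,(u,0))$, using Lemma \ref{lem:gispert}. The subalgebra $\bB$ makes $\bA=\bB\oplus(\bH_1\times\bH_2)$ an FSI member of $\mathrm{M}(\V)$, with $\forall x=c$ and $\exists x=1$ for $x\notin B$. Identify $\bH_1$ and $\bH_2$ with $\bH_1\times\{1\}$ and $\{1\}\times\bH_2$.

Take finite sets $F_0\subseteq B$ with $0,c,1\in F_0$, and $F_i\subseteq H_i$ with $\{1\}\subsetneq F_i$ for $i=1,2$. By hypothesis we may assume that $F_1$ or $F_2$ contains elements $x_0,y_0<1$ with $x_0*y_0=x_0$. For $i=1,2$ let $a_i$ be the greatest of the elements $x\to y$ with $x>y$ in $F_i$. Let $f$ embed the finite set formed by $F_0,F_1,F_2$ and all these implications into a functional algebra over a chain $\bL\in\V$.

The elements of $F_0$ go to distinct constants, and we write $c$ also for the value of $f(c)$. For $x\in F_i\cup\{a_i\}$, $i=1,2$, we have $x\to c=c$, so all values of $f(x)$ are $\gg c$. The values of $f(a_i)$ have infimum $c$. At any world $w$ with $f(a_i)(w)<1$, the map $x\mapsto f(x)(w)$ embeds $F_i$ into $\bL$ and sends $F_i\setminus\{1\}$ to elements $\le f(a_i)(w)$.

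Suppose that some block of $\bL$ immediately follows that of $c$. Since the infima above equal $c$, this block has no least element, and it contains a value of $f(a_1)$ and a value of $f(a_2)$. Then both $F_1$ and $F_2$ embed into a cancellative hoop, contrary to $x_0*y_0=x_0$. So there is no such block. Choose $w_2$ with $f(a_2)(w_2)<1$, then $l\in L$ with $c\ll l\ll f(\min F_2)(w_2)$, and then $w_1$ with $f(a_1)(w_1)<l$. Evaluating $F_1$ at $w_1$ and $F_2$ at $w_2$ embeds the partial subalgebra $F_0\cup F_1\cup F_2$ of $\bB\oplus\bH_1\oplus\bH_2$ into $\bL$. This proves the Claim.

\medskip
Now assume that (i) fails. Then $\two\oplus\bH\in\V$ for some totally ordered hoop $\bH$ that is not cancellative. If $\two\oplus\Zm\in\V$, the Claim gives $\two\oplus\bH\oplus\Zm\in\V$. Then the algebra $\bA_{\bH}$ of Example \ref{ex:E} belongs to $\mathrm{M}(\V)$ and fails (E), contrary to (1) and Theorem \ref{thm:sound}. Thus $\two\oplus\Zm\notin\V$. It follows that $\bB\oplus\bH'\notin\V$ whenever $\bH'$ is nontrivial and cancellative, and the Claim gives (ii).
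\end{proof}

\begin{cor}
Hájek's calculus is strongly complete for product logic, for Gödel logic, for every axiomatic extension of \L ukasiewicz logic, and for the extension of basic logic by $\varphi^n\to\varphi^{n+1}$, for each $n\ge1$. It is incomplete for basic logic, for strict basic logic, and for the $n$-valued Gödel logics with $n\ge3$.
\end{cor}

The cases of Gödel logic and of \L ukasiewicz logic itself recover the completeness theorems of \cite{CCDR21}.

\subsection*{Conclusions and further work}

The one-variable fragment of basic predicate logic is algebraized by $\FBL$. It is coNP-complete and has no finite axiomatization. The infinitely many identities \Dn\ are needed only because a non-idempotent top can be the infimum of elements of higher blocks. This cannot happen over a continuous t-norm, and there two additional identities suffice.

Theorem \ref{thm:ext} identifies the varieties $\V$ for which Hájek's axioms are insufficient. Among these we have supplied the missing axioms only for the variety of all BL-algebras. It remains to find them in general, and to decide for which $\V$ finitely many are enough.

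\end{document}
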